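\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\mathrm d}

\title{Exact upper tails for exponential functionals of branching subordinators and areas of fragmentation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find exact equivalents for the density and the upper tail of $A=\int_0^\infty\sum_iX_i(t)^\beta\,\dd t$, where $X$ is a fragmentation process. The dislocation measure may be infinite and may produce infinitely many fragments. The only assumption is the one under which Haas, and Minchev and Savov, treated the case without branching. Their formula remains valid once the Laplace exponent is corrected by finitely many explicit terms. The result extends to compensated functionals, for which the integral diverges. We deduce exact tails for the area under the height process of a stable tree, for the Fill--Kapur laws, and for the centre of mass of the integrated super-Brownian excursion.
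\end{abstract}

\section{Introduction}

Let $X_1(t)\ge X_2(t)\ge\dots$ be the masses present at time $t$ in a homogeneous fragmentation process. The subject of this paper is the random variable
\begin{equation}\label{def:A}
A:=\int_0^\infty\sum_{i\ge1}X_i(t)^\beta\,\dd t .
\end{equation}
The points $-\beta\ln X_i(t)$ form a branching subordinator, so $A$ is the branching counterpart of the exponential functional $I=\int_0^\infty e^{-\xi_t}\dd t$ of a subordinator $\xi$. In the genealogical tree of a self-similar fragmentation, $I$ measures one branch and $A$ measures the whole tree. Indeed, if the index of self-similarity is $-\gamma$ and $\beta=\alpha+\gamma$, then $A$ is the integral, for the length measure of the tree, of the $\alpha$-th power of the mass lying above a point. For $\alpha=1$ this is the area of the fragmentation in the sense of Bertoin \cite{BArea}, and for the Brownian tree the area has the Airy distribution. Such variables are the scaling limits of the total path length, and of other additive costs, of large random trees \cite{DDS,FJ22,FK}.

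The upper tail of $I$ is well understood. Its logarithm was estimated by Rivero \cite{Riv} and by Haas and Rivero \cite{HR}. Exact equivalents were then obtained by Haas \cite{Haas} and by Minchev and Savov \cite{MS}, and used in \cite{Haas2} to study the height of fragmentation trees. Much less is known about $A$. Its law solves a nonlinear equation \cite{BArea}, and its moments have no product formula. Janson and Louchard \cite{JL} derived the exact tail of the Airy distribution from an explicit double Laplace transform. For other functionals of the Brownian tree, logarithmic tail estimates are due to Chassaing and Janson \cite{CJ} and to Fill and Janson \cite{FJ09}. Related logarithmic estimates for smoothing transforms are in \cite{AD}. To our knowledge, the Airy distribution was the only example with infinite branching rate for which an equivalent of the tail had been established.

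We obtain such an equivalent for general fragmentations, together with an equivalent of the density. Whenever the integral \eqref{def:A} has $\beta\ge1$ and finite mean, we need no assumption beyond that of \cite{Haas,MS}. On the logarithmic scale, $A$ has the same tail as the contribution of one branch, the one which always follows the largest fragment. This is false on the exact scale: the small subtrees attached to the branch may multiply the tail by a constant, by a power, or by a stretched exponential. We show that their effect is captured by finitely many moments of $A$, which a recursion provides.

\bigskip
\noindent\textbf{Examples and applications.} For the normalized excursion $H$ of the height process of the stable tree of index $a\in(1,2)$, we get
$$
\Pb\Big(\int_0^1H_u\,\dd u>t\Big)\sim \mathrm c\,t^{\frac{a^2-1}{2a-1}}\exp\big(-(2a-1)^{a-1}t^a\big).
$$
For the Brownian tree the theorem applies to all $\alpha>0$, and a further term enters the exponent each time $\alpha$ crosses one of the values $1,\frac12,\frac13,\dots$ For the centre of mass of the integrated super-Brownian excursion (ISE) we also identify the multiplicative constant.

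\bigskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:main} states the results. Section \ref{sec:prelim} collects deterministic estimates, and Section \ref{sec:proof} proves the main theorem. Section \ref{sec:power} makes it explicit when the data have power expansions. Section \ref{sec:trees} treats the Brownian and stable trees.

\section{Main results and applications}\label{sec:main}

\subsection{Background and notation}

Let $\nu$ be a non-zero measure on the set of sequences $\s=(s_1,s_2,\dots)$ such that $s_1\ge s_2\ge\dots\ge0$, $\sum_is_i\le1$ and $0<s_1<1$, with $\int(1-s_1)\,\dd\nu<\infty$. Let $X$ be the homogeneous fragmentation with dislocation measure $\nu$ and no erosion, started from a unit mass: each mass $m$ splits into $(ms_i)_{i\geq 1}$ at rate $\nu(\dd\s)$. We refer to \cite{BBook} for its Poissonian construction and for the identity
$$
\E\Big[\sum_iX_i(t)^y\Big]=e^{-t\Phi(y)},\qquad \Phi(y):=\int\Big(1-\sum_is_i^y\Big)\,\dd\nu ,
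$$
valid when $\Phi(y)$ is finite. The self-similar fragmentation $F$ with index $-\gamma$ and the same dislocation measure is a time change of $X$ along each line of descent \cite{BSSF}. Under this time change, $\int_0^\infty\sum_iF_i(t)^\alpha\dd t$ becomes \eqref{def:A} with $\beta=\alpha+\gamma$.

Follow the largest fragment at each dislocation. The $\beta$-th power of its mass is $e^{-\xi_t}$, where $\xi$ is a subordinator with Laplace exponent
$$
\phi(x):=\int\big(1-s_1^{\beta x}\big)\,\dd\nu .
$$
We put $I:=\int_0^\infty e^{-\xi_t}\dd t$ and, as in \cite{Haas}, let $\psi$ be the inverse of the increasing function $x\mapsto x/\phi(x)$. Our hypothesis is
\begin{equation}\label{H}\tag{$\mathbf H$}
\bar\gamma:=\limsup_{x\to\infty}\frac{x\phi'(x)}{\phi(x)}<\min(\beta,1).
\end{equation}
For $\beta\ge1$ it is the hypothesis of \cite{Haas,MS}, under which those papers prove that
\begin{equation}\label{eq:Haas}
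\Pb(I>t)\sim \mathrm c_I\,\frac{t\,\psi'(t)^{1/2}}{\psi(t)}\exp\Big(-\int_{x_0}^t\frac{\psi(r)}r\,\dd r\Big).
\end{equation}
Here $x_0$ is any large number and $\mathrm c_I\in(0,\infty)$.

We always work in one of the following two regimes.
\begin{itemize}
\item \emph{The convergent regime:} $\beta\ge1$ and $\Phi(\beta)>0$. The second condition is automatic if $\beta>1$. Then $A$ is given by \eqref{def:A}, and $\E[A]=1/\Phi(\beta)$. The exponential functional of any drift-free unkilled subordinator is obtained by taking $\beta=1$ and $s_2=0$.
\item \emph{The compensated regime:} $1/2<\beta\le1$, and $\nu$-a.e.\ we have $\sum_is_i=1$ with a bounded number of non-zero $s_i$. Then \eqref{def:A} is infinite and we set instead
\begin{equation}\label{def:Acomp}
A:=\lim_{t\to\infty}\Big(\int_0^t\sum_iX_i(r)^\beta\,\dd r+\sum_i\ell(X_i(t))\Big),
\end{equation}
with $\ell(m)=m^\beta/\Phi(\beta)$ if $\beta<1$ and $\ell(m)=m\ln m/\Phi'(1)$ if $\beta=1$. Here $\E[A]=\ell(1)$.
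\end{itemize}
Lemma \ref{lem:eq} shows that under \eqref{H} the variable $A$ is well defined and has moments of all orders.

Let $A_2,A_3,\dots$ be independent copies of $A$, independent of $A$. Put
$$
W_\s:=c(\s)+\sum_{i\ge2}s_i^\beta A_i,\qquad A_\s:=s_1^\beta A+W_\s ,
$$
where $c(\s)=\sum_i\ell(s_i)$ in the compensated regime with $\beta=1$, and $c(\s)=0$ in all other cases. Lemma \ref{lem:eq} also gives
\begin{equation}\label{eq:rec}
\Phi(n\beta)\,\E[A^n]=n\,\E[A^{n-1}]+\int\Big(\E[A_\s^n]-\E[A^n]\sum_is_i^{n\beta}\Big)\dd\nu ,\qquad n\ge2 .
\end{equation}
The right-hand side only involves moments of order less than $n$. The moments of $A$ are therefore explicit, and so are the functions
$$
\phi_j(x):=\int s_1^{\beta x}\,\E\big[W_\s^j\big]\,\dd\nu,\qquad j\ge1 .
$$

\noindent\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$ with a constant $C$, and $f\asymp g$ if also $g\lesssim f$. We write $f\propto g$ if $f/g$ has a limit in $(0,\infty)$ at infinity. The $L^n$ norm is $\|\cdot\|_n$.

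\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{H} and fix an integer $N>1/(\min(\beta,1)-\bar\gamma)$. There is $x_0$ such that, for $t\ge x_0$, the equation
\begin{equation}\label{def:Psi}
\frac yt=\phi(y)-\sum_{j=1}^N\frac{\phi_j(y)}{j!}\Big(\frac yt\Big)^j
\end{equation}
has a unique solution $y=\Psi(t)$ in $[\psi(t)/2,2\psi(t)]$. The variable $A$ has a continuous density $k$, and there are $\mathrm c_A\in(0,\infty)$ and $\delta_0>0$ such that, as $t\to\infty$,
\begin{align*}
\Pb(A>t)&=\mathrm c_A\,\frac{t\,\psi'(t)^{1/2}}{\psi(t)}\exp\Big(-\int_{x_0}^t\frac{\Psi(r)}r\,\dd r\Big)\big(1+O(t^{-\delta_0})\big),\\
k(t)&=\mathrm c_A\,\psi'(t)^{1/2}\exp\Big(-\int_{x_0}^t\frac{\Psi(r)}r\,\dd r\Big)\big(1+O(t^{-\delta_0})\big).
\end{align*}
In the convergent regime one can take $\delta_0=1$.
\end{theorem}

Without branching, all $\phi_j$ vanish, $\Psi=\psi$, and we recover \eqref{eq:Haas}. In that case \cite{Haas} has the finer error term $O(1/\psi(t))$ and \cite{MS} has a formula for the constant. We have no closed formula for $\mathrm c_A$ in general. In the convergent regime it can be obtained as a limit, by integrating the equivalent against $nt^{n-1}$ and comparing with \eqref{eq:rec}.

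Equation \eqref{def:Psi} has a simple meaning. With $N=\infty$ and $\lambda=y/t$, it would formally read $\E[\exp(\lambda(\zeta_1-t\xi_1))]=1$, where the L\'evy process $\zeta$ has unit drift and jumps $W_\s$. So $\Psi(t)/t$ plays the role of the local adjustment coefficient of ruin theory \cite{AN}.

From \cite{Haas} we take the form of the prefactor, and the idea that \eqref{H} yields a contraction for weighted suprema. The argument there rests on a monotone iteration for the hazard rate, whose value at $x$ depends only on its values beyond $x$. Branching destroys this property. We work instead with the ratio of the tail to its conjectured equivalent. Once the law of $W_\s$ is regarded as given, this ratio solves a linear equation, and logarithmic estimates suffice to control the terms which carry the nonlinearity.

The theorem tells exactly when one branch gives the correct order of the tail.

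\begin{cor}\label{cor:crit}
Assume \eqref{H}. In the convergent regime, $\Pb(A>t)/\Pb(I>t)$ has a limit in $[1,\infty]$ as $t\to\infty$. The limit is finite if and only if
$$
\int\frac{\sum_{i\ge2}s_i^\beta}{1-s_1}\,\dd\nu<\infty .
$$
\end{cor}

\subsection{Some examples of applications}

We only state the tails, since $k(t)\sim t^{-1}\psi(t)\,\Pb(A>t)$.

\bigskip
\noindent\textbf{The Brownian tree and the Fill--Kapur laws.} Let $\mathbf e$ be the normalized Brownian excursion, and let $F_i(t)$ be the lengths of the components of $\{\mathbf e>t\}$. This is a binary fragmentation with index $-1/2$ and
\begin{equation}\label{eq:nuB}
\nu(s_2\in\dd u)=\sqrt{2/\pi}\,\big(u(1-u)\big)^{-3/2}\dd u,\qquad 0<u<1/2,\quad s_1+s_2=1,
\end{equation}
see \cite{BSSF}. For $\alpha>0$, let $A^{(\alpha)}$ be the variable $A$ for $\beta=\alpha+1/2$. Thus $A^{(\alpha)}=\int_0^\infty\sum_iF_i(t)^\alpha\dd t$ when $\alpha>1/2$. For $\alpha\ne1/2$ define
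\begin{equation}\label{eq:g}
g_1=\frac{\Gamma(\alpha-\frac12)}{2\sqrt\pi},\qquad
g_n=\frac{\Gamma(n\beta-1)}{\Gamma((n-1)\beta-\frac12)}\,g_{n-1}+\frac12\sum_{j=1}^{n-1}g_jg_{n-j}\quad(n\ge2).
\end{equation}
Evaluating the Beta integrals in \eqref{eq:rec} gives
\begin{equation}\label{eq:gm}
\E\big[(2\sqrt2\,A^{(\alpha)})^n\big]=\frac{2\sqrt\pi\,n!\,g_n}{\Gamma(n\beta-\frac12)} .
\end{equation}
These are the moments of the limit law found by Fill and Kapur \cite{FK} for the sum of the $\alpha$-th powers of the subtree sizes of a uniform binary tree (centred by a linear term if $\alpha<1/2$). See \cite{FJ22} for other Galton--Watson trees.

Let $\Theta$ be the formal power series with $\Theta(0)=1$ which solves the first equation below, and define $d_j$ by the second:
$$
\Theta(w)=1-\sum_{j\ge1}g_j\big(w\,\Theta(w)^{1-2\alpha}\big)^j,\qquad \Theta(w)^2=\sum_{j\ge0}d_jw^j .
$$
For instance $d_0=1$, $d_1=-2g_1$ and $d_2=(3-4\alpha)g_1^2-2g_2$. We set $d_{1/\alpha}=0$ if $1/\alpha$ is not an integer.

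\begin{cor}\label{cor:Brown}
For all $\alpha>0$ with $\alpha\ne1/2$,
$$
\Pb\big(A^{(\alpha)}>t\big)\propto t^{\frac{2-\alpha-2d_{1/\alpha}}{2\alpha+1}}
\exp\Big(-\frac1{2\beta}\sum_{0\le j<1/\alpha}\frac{d_j}{1-j\alpha}\,(8\beta^2t^2)^{1-j\alpha}\Big).
$$
\end{cor}

For $\alpha=1$ the right-hand side is $te^{-6t^2}$, in agreement with \cite{JL}. Theorem \ref{thm:main} also covers $\alpha=1/2$, where logarithms appear in the functions $\phi_j$. We do not expand that case.

\bigskip
\noindent\textbf{The centre of mass of the ISE.} The centre of mass $Z$ of Aldous's one-dimensional ISE \cite{Ald93} is distributed as $\sqrt V\mathcal N$, where
$$
V=4\iint_{0<s<t<1}\min_{[s,t]}\mathbf e\;\dd s\,\dd t
$$
and $\mathcal N$ is an independent standard Gaussian variable. Chassaing and Janson \cite{CJ} used this identity to find the moments of $V$ and $Z$ and the logarithmic behaviour of their tails.

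\begin{cor}\label{cor:ISE}
As $t\to\infty$,
$$
\Pb(V>t)\sim\frac{\sqrt{15}}\pi\,e^{-5t^2/2},\qquad
\Pb(Z>t)\sim\frac{\sqrt{10}}{2\pi}\exp\Big(-\frac34\,10^{1/3}\,t^{4/3}\Big).
$$
\end{cor}

\medskip
\noindent\textbf{Stable trees.} Let $H$ be the normalized excursion of the height process with branching mechanism $\lambda^a$, $a\in(1,2)$, and let $F_i(t)$ be the lengths of the components of $\{H>t\}$. This is a fragmentation with index $-\gamma$, where $\gamma=1-1/a$, and each dislocation produces infinitely many fragments \cite{Mie}. For $\alpha>1/a$, put $A^{(\alpha)}=\int_0^\infty\sum_iF_i(t)^\alpha\dd t$ and $\beta=\alpha+\gamma$. In particular $A^{(1)}=\int_0^1H_u\dd u$.

\begin{cor}\label{cor:stable}
For $\alpha>1/a$,
$$
\Pb\big(A^{(\alpha)}>t\big)\propto t^{\frac{a-1}2\left(\frac{3-\gamma}\beta-1\right)}e^{-(a\beta)^{a-1}t^a}\times
\begin{cases}
1&\text{if }\alpha>1,\\[2pt]
t^{(a-1)/\beta}&\text{if }\alpha=1,\\[2pt]
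\exp\Big(\dfrac{\gamma\,\Gamma(\beta-1)\,(a\beta t)^{a(1-\alpha)}}{\beta(1-\alpha)\Gamma(\gamma)}\Big)&\text{if }\alpha<1 .
\end{cases}
$$
\end{cor}

\medskip
\noindent\textbf{Beta-splitting and Ford trees.} The dislocation measures of the continuum trees attached to the models of Aldous \cite{Ald96} and Ford \cite{Ford} are binary, with a density of the form $u^{-1-\gamma}f(u)$ for a smooth $f$. Section \ref{sec:power} gives the tail of $A$ for all such measures and all $\beta>\max(\gamma,1/2)$, $\beta\neq1$.

\section{Preliminaries: estimates on $\phi$, $\psi$ and $\Psi$}\label{sec:prelim}

From now on \eqref{H} is in force. We write $u_i:=s_i^\beta$ and $v:=-\ln u_1$, so that $\phi(x)=\int(1-e^{-xv})\dd\nu$. We fix $b$ and $\kappa$ with
$$
\bar\gamma<\kappa<b\le\min(\beta,1),\qquad N(b-\kappa)\ge1,
$$
taking $b=1$ in the convergent regime and $b<1$ in the compensated regime. There is a constant $K$ such that, $\nu$-a.e.,
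\begin{equation}\label{D}
\sum_{i\ge1}u_i^{1/b}\le1,\qquad |c(\s)|+\sum_{i\ge2}u_i\le K\min(v,1)^b .
\end{equation}
The first inequality holds because $b\le\beta$. In the convergent regime, the second follows from $\sum_{i\ge2}u_i\le1-u_1$. In the compensated regime, it follows from $s_i\le1-s_1$ for $i\ge2$ and the bound on the number of fragments. By Minkowski's inequality there is then $K_1$ such that
\begin{equation}\label{eq:W}
\|W_\s\|_n\le K_1\min(v,1)^b\,\|A\|_n\qquad\text{for all }n\ge1 .
\end{equation}
We set
$$
\delta_0:=\frac{b-\kappa}{1-\kappa}\in(0,1],\qquad \varepsilon(x):=x^{-\delta_0},\qquad
p(x):=\frac{\psi(x)}x=\phi(\psi(x)),\qquad
h:=\frac{\psi'}\psi-\frac1x-\frac{\psi''}{2\psi'} .
$$
The function $p$ is non-decreasing. We often omit the argument $x$ of $\psi,\Psi,p,h,\varepsilon$. Parts (i) and (iii) of the next lemma are essentially in \cite[Section 3]{Haas}.

\begin{lemma}\label{lem:phi}
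\begin{enumerate}
\item[\emph{(i)}] For $y\ge x\ge1$ we have $\phi(y)\le C(y/x)^\kappa\phi(x)$, with $C=1$ if $x$ is large enough. Moreover $|\phi^{(j)}(x)|\lesssim\phi(x)/x^j$ for each $j\geq1$.
\item[\emph{(ii)}] Fix $m>\kappa$ and $\eta>0$. For $x\ge1$,
$$\int\min(1,xv)^m\dd\nu\lesssim\phi(x)\qquad\text{and}\qquad\int(xv)^me^{-\eta xv}\dd\nu\lesssim\phi(x).$$
\item[\emph{(iii)}] For large $x$ we have $1\le x\psi'/\psi\le1/(1-\kappa)$ and $\psi^{(j)}=O(\psi/x^j)$ for $j\le3$. Consequently $x\lesssim\psi\lesssim x^{1/(1-\kappa)}$, $h=O(1/x)$ and $h'=O(1/x^2)$. Moreover,
\begin{equation}\label{eq:h}
h\,\big(1-x\phi'(\psi)\big)=-\tfrac12\,x\psi'\phi''(\psi).
\end{equation}
\item[\emph{(iv)}] For large $x$ we have $1/\psi\lesssim\varepsilon$, $\;p\psi^{-b}\lesssim\varepsilon$ and $\varepsilon^N\lesssim1/\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrate the inequality $\phi'/\phi\le\kappa/x$, which holds for large $x$. For the derivatives, use $z^je^{-z}\lesssim1-e^{-z}$.

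(ii) We have $\nu(v>1/y)\lesssim\phi(y)$. The first integral equals $\int_0^1mz^{m-1}\nu(v>z/x)\dd z$, which by (i) is at most $C\phi(x)\int_0^1z^{m-1-\kappa}\dd z$. The second bound follows from the first.

(iii) Differentiating $\psi=x\phi(\psi)$ gives $\psi'=\psi/(xD)$, where $D:=1-x\phi'(\psi)$ lies in $[1-\kappa,1]$ for large $x$. Two more differentiations and (i) give the bounds. Next,
$$
\frac{D'}D=\frac{\psi'}\psi-\frac1x-\frac{\psi''}{\psi'},\qquad \frac{\phi'(\psi)}D=\frac{\psi'}\psi-\frac1x .
$$
Adding these identities and using $D'+\phi'(\psi)=-x\psi'\phi''(\psi)$ gives \eqref{eq:h}.

(iv) This follows from $x\lesssim\psi\lesssim x^{1/(1-\kappa)}$ and the choice of $\delta_0$ and $N$.
\end{proof}

\begin{lemma}\label{lem:Psi}
For large $x$, the solution $\Psi(x)$ of \eqref{def:Psi} in $[\psi/2,2\psi]$ exists and is unique. It is continuously differentiable, with $\Psi=\psi(1+O(\varepsilon))$ and $\Psi'=\psi'(1+O(\varepsilon))$.
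\end{lemma}

\begin{proof}
Put $\bar\phi(y)=\phi(y)/y$. The equation reads
\begin{equation}\label{eq:J}
\bar\phi(y)-\frac1x=J(x,y),\qquad J(x,y):=\frac1y\sum_{j=1}^N\frac{\phi_j(y)}{j!}\Big(\frac yx\Big)^j .
\end{equation}
Let $y\in[\psi/2,2\psi]$. By \eqref{eq:W} and Lemma \ref{lem:phi}(ii), $|\phi_j(y)|+y|\phi_j'(y)|\lesssim p\psi^{-bj}$. Lemma \ref{lem:phi}(iv) then gives
$$|J|+y|\partial_yJ|+x|\partial_xJ|\lesssim\varepsilon/x.$$
On the other hand, $\bar\phi(\psi)=1/x$, $-y\bar\phi'(y)\asymp1/x$ and $y^2|\bar\phi''(y)|\lesssim1/x$. So $\bar\phi-J$ is strictly decreasing in $y$, and there is exactly one root, at distance $O(\varepsilon\psi)$ from $\psi$. By the implicit function theorem,
$$
\Psi'=\frac{x^{-2}-\partial_xJ}{-\bar\phi'(\Psi)+\partial_yJ}=\frac{x^{-2}}{-\bar\phi'(\psi)}\,(1+O(\varepsilon))=\psi'\,(1+O(\varepsilon)).\qedhere
$$
\end{proof}

We will compare the moments of $A$ with $\mu_n:=\prod_{j=1}^n(j/\phi(j))$, which are those of $I$ \cite{CPY}. Note that $\mu_n^{1/n}\to\infty$. Let $x_1=1/\phi(1)$ and
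$$
L(x):=\int_{x_1}^x\frac{\psi(r)}r\,\dd r .
$$
Lemma \ref{lem:phi}(iii) shows that $L\asymp\psi$ at infinity.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item[\emph{(i)}] For $0\le j\le n$ we have $\binom nj\mu_j\mu_{n-j}\lesssim\binom nj^\kappa\mu_n$. For $n\geq1$ we have $\mu_n/n!\le(e/\phi(n))^n$.
\item[\emph{(ii)}] For $x\ge x_1$ and $n\ge1$ we have $e^{-L(x)}\le\mu_nx^{-n}$. If $n=\lfloor\psi(x)\rfloor$, then $\mu_nx^{-n}\le(x/x_1)\,e^{-L(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\binom nj\mu_j\mu_{n-j}/\mu_n=\prod_{i=1}^j\phi(n-j+i)/\phi(i)$. Apply Lemma \ref{lem:phi}(i) to each factor, with $C=1$ for all but boundedly many $i$. The second bound follows from $\phi(i)\ge i\phi(n)/n$ and $n!\ge(n/e)^n$.

(ii) Let $\chi(y)=y/\phi(y)$. An integration by parts gives $L(x)=\ln(x/x_1)+\int_1^{\psi(x)}\ln(x/\chi(y))\dd y$. The integrand is decreasing and vanishes at $\psi(x)$. So the integral is at least $\sum_{j=2}^n\ln(x/\chi(j))$ for every $n$, and at most $\sum_{j=1}^n\ln(x/\chi(j))$ for $n=\lfloor\psi(x)\rfloor$.
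\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $S(x):=\Pb(A>x)$. For $x\ge x_0$ put
$$
G(x):=\frac{x\,\psi'(x)^{1/2}}{\psi(x)}\exp\Big(-\int_{x_0}^x\frac{\Psi(r)}r\,\dd r\Big),\qquad q:=-\frac{G'}G=\frac\Psi x+h .
$$
By Lemmas \ref{lem:phi} and \ref{lem:Psi},
\begin{equation}\label{eq:q}
q=p\,(1+O(\varepsilon)),\qquad q'=p'+O(\varepsilon p/x),\qquad -\ln G\sim L .
\end{equation}
We take $x_0$ so large that $p/2\le q\le2p$ on $[x_0,\infty)$. We extend $G$ to a $C^1$ function on $\mathbb R$ by setting $q=q(x_0)$ on $(-\infty,x_0]$.

\begin{prop}\label{prop:key}
The function $R:=S/G$ is continuously differentiable, $R'(x)=O(x^{-1-\delta_0})$ as $x\to\infty$, and its limit $\mathrm c_A$ at $+\infty$ is positive.
\end{prop}

Since $S=RG$ and $k=-S'=(qR-R')G$, Theorem \ref{thm:main} follows from this proposition, Lemma \ref{lem:Psi} and \eqref{eq:q}. To prove the proposition we derive an equation for $S$ (Section \ref{sec:eq}) and estimates on the logarithmic scale (Section \ref{sec:rough}). We then show that $G$ almost solves the equation (Section \ref{sec:inter}), and conclude by contraction (Section \ref{sec:end}).

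\subsection{The equation for the density}\label{sec:eq}

For the area of a self-similar fragmentation, the following identity is due to Bertoin \cite{BArea}.

\begin{lemma}\label{lem:eq}
The variable $A$ is well defined and has moments of all orders. For every $C^1$ function $g$ whose derivative has polynomial growth,
\begin{equation}\label{eq:gen}
\E[g'(A)]=\int\E\big[g(A)-g(A_\s)\big]\,\dd\nu .
\end{equation}
\end{lemma}

\begin{proof}
In the convergent regime, the conditional expectation of $\int_t^\infty\sum_iX_i(r)^\beta\dd r$ given the past up to time $t$ is $\sum_iX_i(t)^\beta/\Phi(\beta)\le1/\Phi(\beta)$. Writing $A^n$ as an integral over ordered times gives $\E[A^n]\le n!\,\Phi(\beta)^{-n}$.

In the compensated regime, $\Phi(\beta)$ and $\Phi'(1)$ are finite by Lemma \ref{lem:phi}(ii). When a mass $m$ splits according to $\s$, the process $\sum_i\ell(X_i(t))$ jumps by $m^\beta D(\s)$, where $D(\s)=\sum_i\ell(s_i)-\ell(1)$ is bounded and negative, with $\int D\,\dd\nu=-1$. This monotone process has no other variation, as one sees by comparing expectations. So the expression in \eqref{def:Acomp} is $\ell(1)$ plus a compensated sum of bounded jumps. Its total predictable bracket is $\int D^2\dd\nu\cdot\int_0^\infty\sum_iX_i(r)^{2\beta}\dd r$, which has all moments because $2\beta>1$. By the Burkholder--Rosenthal inequality, the martingale converges a.s.\ and in every $L^n$.

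The dislocations $\s(r)$ of the fragment followed by $\xi$ form a Poisson point process with intensity $\dd r\,\nu(\dd\s)$. The fragments which detach from it start independent copies of $X$, up to scaling. Collecting their contributions gives, in both regimes and for each $t$,
$$
A=\int_0^te^{-\xi_r}\dd r+\sum_{r\le t}e^{-\xi_{r-}}W_r+e^{-\xi_t}\tilde A .
$$
Here the marks $W_r$ are conditionally independent with the laws of $W_{\s(r)}$, and $\tilde A$ is an independent copy of $A$. (When $\beta<1$, the terms involving $\ell$ telescope.) The sum converges absolutely by \eqref{eq:W} and Lemma \ref{lem:phi}(ii).

Let $U$ start from $\tilde A$, grow at unit speed, and jump from $U_{r-}$ to $s_1(r)^\beta U_{r-}+W_r$ at each atom. Reversing time on $[0,t]$ shows that $U_t$ has the law of $A$ for every $t$. The compensation formula for $\E[g(U_1)-g(U_0)]=0$ gives \eqref{eq:gen}. All terms converge absolutely, since $\|A_\s-A\|_n\lesssim\min(v,1)^b$ for each $n$.
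\end{proof}

\begin{lemma}\label{lem:dens}
The variable $A$ has a continuous density $k$ on $\mathbb R$, which satisfies
\begin{equation}\label{eq:k}
k(x)=\int\big(S(x)-\Pb(A_\s>x)\big)\,\dd\nu .
\end{equation}
For some constant $C$ we have $k(x)\le C(1+|x|)^C\,S(x-2)$ for all $x$.
\end{lemma}

\begin{proof}
Fix $x$. Let $Q(\rho)=\Pb(|A-x|\le\rho)$ and $Y=2(1-u_1)(1+|x|)+2|W_\s|$. The variable $Y$ is independent of $A$, and $\E[Y]\lesssim(1+|x|)\min(v,1)^b$. If $Y\le1$ then $1-u_1\le1/2$, so the inequality $|A_\s-A|\le(1-u_1)|A|+|W_\s|$ gives
\begin{equation}\label{eq:Y}
Y\le1\ \text{ and }\ |A-x|\le1+|A_\s-A|\quad\Longrightarrow\quad|A_\s-A|\le Y .
\end{equation}
Choose $\eta>0$ with $b(1-\eta)>\kappa$. By Lemma \ref{lem:phi}(ii),
$$\int\E[Y;Y\le\rho_0]\,\dd\nu\le\rho_0^\eta\int\E[Y]^{1-\eta}\dd\nu\lesssim\rho_0^\eta(1+|x|).$$
Take $\rho_0=c_*(1+|x|)^{-1/\eta}$, with $c_*\le1/3$ so small that the left-hand side is at most $1/12$.

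For $\rho\le\rho_0$, apply \eqref{eq:gen} to a function $g$ with $g(-\infty)=0$ and $\mathbf 1_{[x-\rho,x+\rho]}\le g'\le\mathbf 1_{[x-2\rho,x+2\rho]}$. If $g(A)\ne g(A_\s)$ then $|A-x|\le2\rho+|A_\s-A|$. We use \eqref{eq:Y} on $\{Y\le\rho_0\}$, and $g(A)-g(A_\s)\le4\rho\mathbf 1_{\{A>x-1\}}$ elsewhere. This gives
$$
Q(\rho)\le\int\E\big[\min(4\rho,Y)\,Q(2\rho+Y);\,Y\le\rho_0\big]\dd\nu+\frac{4\rho\,S(x-1)}{\rho_0}\int\E[Y]\,\dd\nu .
$$
For $\rho_1>0$ let $Q^*=\sup_{\rho_1\le\rho\le1}Q(\rho)/\rho$, which is finite. Since $\min(4\rho,Y)(2\rho+Y)\le6\rho Y$, the first term is at most $\rho Q^*/2$ when $\rho_1\le\rho\le\rho_0$. For $\rho_0\le\rho\le1$ we have $Q(\rho)/\rho\le S(x-2)/\rho_0$. Hence $Q^*\le C(1+|x|)^CS(x-2)$, uniformly in $\rho_1$. So $S$ is locally Lipschitz, and its derivative satisfies the stated bound.

By \eqref{eq:Y} again,
$$|S(x)-\Pb(A_\s>x)|\le\Pb(Y>1)+\E[Q(Y);Y\le1]\lesssim\min(v,1)^b,$$
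locally uniformly in $x$. The right-hand side of \eqref{eq:k} is therefore continuous, by dominated convergence. Finally, \eqref{eq:k} follows from \eqref{eq:gen} and Fubini's theorem, on taking $g'$ with compact support.
\end{proof}

\subsection{First bounds on the moments and the tail}\label{sec:rough}

\begin{lemma}\label{lem:mom}
We have $\E[|A|^n]\le e^{o(n)}\mu_n$. For each $v_0\in(0,1]$ there is $\theta<1$ such that $\E[|A_\s|^n]\lesssim\theta^n\mu_n$, uniformly in $n$ and in $\s$ with $v>v_0$.
\end{lemma}

\begin{proof}
Put $m_n=\E[|A|^n]$ and $\lambda_n=m_n/\mu_n$. For $n\ge2$, \eqref{eq:gen} with $g(x)=|x|^n$ gives
\begin{equation}\label{eq:star}
\phi(n)\,m_n\le n\,m_{n-1}+\int\big(\E[|A_\s|^n]-u_1^nm_n\big)\dd\nu .
\end{equation}

\emph{Small dislocations.} Let $v\le v_0$ and $\sigma=eK_1v_0^{b-\kappa}$. We expand $(u_1|A|+|W_\s|)^n$ and use \eqref{eq:W}, Lemma \ref{lem:mu}(i), and the bound $\binom njv^j\le nve^{nv}$ for $j\ge1$:
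\begin{align*}
\E[|A_\s|^n]-u_1^nm_n&\lesssim\mu_n\sum_{j=1}^n\binom nj^\kappa e^{-(n-j)v}(K_1v^b)^j\lambda_j\lambda_{n-j}\\
&\lesssim\mu_n\,n^{\kappa-b}(nv)^be^{-(1-\kappa)nv}\sum_{j=1}^n\sigma^{j-1}\lambda_j\lambda_{n-j} .
\end{align*}
By Lemma \ref{lem:phi}(ii), the $\nu$-integral of $(nv)^be^{-(1-\kappa)nv}$ is $O(\phi(n))$.

\emph{Large dislocations.} Let $v>v_0$. By \eqref{D},
$$\sum_iu_i\le K+1\qquad\text{and}\qquad\sum_iu_i^{1/\kappa}\le e^{-v_0(1/\kappa-1/b)}<1.$$
Fix a small $\eta>0$. Put each $u_i>\eta$ in a group of its own. Gather the others into groups of total weight at most $2\eta$, all but one of them having weight at least $\eta$. There are at most $d$ groups, where $d\ge2$ does not depend on $\s$. For $\eta$ small enough, their total weights $t_1,\dots,t_d$ satisfy
$$
\sum_it_i^{1/\kappa}\le e^{-v_0(1/\kappa-1/b)}+(K+1)(2\eta)^{1/\kappa-1}=:\vartheta<1 .
$$
We use Minkowski's inequality inside each group, independence between groups, and Lemma \ref{lem:mu}(i) iterated. With sums over $\mathbf j=(j_1,\dots,j_d)$ such that $j_1+\dots+j_d=n$,
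$$
\E\big[|A_\s-c(\s)|^n\big]\le\sum_{\mathbf j}\binom n{\mathbf j}\prod_it_i^{j_i}m_{j_i}
\lesssim\mu_n\sum_{\mathbf j}\Big(\binom n{\mathbf j}\prod_it_i^{j_i/\kappa}\Big)^\kappa\prod_i\lambda_{j_i}
\le\vartheta^{\kappa n}\mu_n\sum_{\mathbf j}\prod_i\lambda_{j_i} .
$$
For each $\eta'>0$ we have $|y+c(\s)|^n\le(1+\eta')^n|y|^n+C^n$ for a constant $C$. Since $\mu_n^{1/n}\to\infty$, there is therefore $\theta<1$ such that
\begin{equation}\label{eq:big}
\E[|A_\s|^n]\lesssim\theta^n\mu_n\Big(1+\sum_{\mathbf j}\prod_i\lambda_{j_i}\Big).
\end{equation}

\emph{Conclusion.} Divide \eqref{eq:star} by $\phi(n)\mu_n=n\mu_{n-1}$. Since $\nu(v>v_0)<\infty$,
\begin{equation}\label{eq:lambda}
\lambda_n\le\lambda_{n-1}+Cn^{\kappa-b}\sum_{j=1}^n\sigma^{j-1}\lambda_j\lambda_{n-j}+C\theta^n\Big(1+\sum_{\mathbf j}\prod_i\lambda_{j_i}\Big).
\end{equation}
Let $\Lambda=\limsup\lambda_n^{1/n}$. First take $v_0$ with $\sigma\le1$. The coefficient of $\lambda_n$ on the right of \eqref{eq:lambda} tends to $0$. So, with a larger $C$ and for all $n\ge1$,
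$$\lambda_n\le C\Big(1+\lambda_{n-1}+\sum_{\mathbf j:\ \max j_i<n}\ \prod_i\lambda_{j_i}\Big).$$
Thus $\sum_{n\ge1}\lambda_nz^n$ is dominated, coefficient by coefficient, by the power series $y(z)$ with $y(0)=0$ which solves
$$y=C\Big(\frac z{1-z}+z(1+y)+(1+y)^d-1-dy\Big).$$
This series converges near $0$ by the implicit function theorem. Hence $\Lambda<\infty$.

Suppose that $\Lambda>1$. Now take $v_0$ with $\sigma\Lambda<1$, so that $\sum_j\sigma^j\lambda_j<\infty$. Let $\lambda_n^*=\max_{j\le n}\lambda_j$ and $\theta'\in(\theta,1)$. Then \eqref{eq:lambda} gives $\lambda_n^*\le(1+o(1))\lambda^*_{n-1}+C(\theta'\Lambda)^n$. This implies $\Lambda\le\max(1,\theta'\Lambda)$, a contradiction. So $\Lambda\le1$, which is the first claim. The second then follows from \eqref{eq:big}, with a slightly larger $\theta$.
\end{proof}

\begin{lemma}\label{lem:log}
As $x\to\infty$:
\begin{enumerate}
\item[\emph{(i)}] $S+k=O(G^{1-\delta})$ for every $\delta>0$;
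\item[\emph{(ii)}] for each $v_0\in(0,1]$ there is $\delta_1>0$ such that $\int_{\{v>v_0\}}\Pb(A_\s>x)\,\dd\nu=O(G(x)^{1+\delta_1})$;
\item[\emph{(iii)}] there is no $\delta>0$ such that $S=O(G^{1+\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $-\ln G\sim L\asymp\psi\gtrsim x$. The bound on $S$ and claim (ii) follow from Markov's inequality with $n=\lfloor\psi(x)\rfloor$ and Lemmas \ref{lem:mom} and \ref{lem:mu}(ii). The bound on $k$ then follows from Lemma \ref{lem:dens}, since $L(x-2)\sim L(x)$.

For (iii), choose $M\ge0$ with $\Pb(A>-M)>0$. Let $g(x)=((x+M)^+)^n$ and $l_n=\E[g(A)]>0$. By convexity, $\E[g(A_\s)]\ge u_1^nl_n-nu_1^{n-1}l_{n-1}\E[|W_\s|]$. So \eqref{eq:gen} gives
$$
\phi(n)\,l_n\ge n\,l_{n-1}\Big(1-\int u_1^{n-1}\E[|W_\s|]\,\dd\nu\Big)=(1-o(1))\,n\,l_{n-1},
$$
and therefore $l_n\ge e^{-o(n)}\mu_n$. Suppose that $S=O(G^{1+\delta})$. Then there are $\eta>0$ and $C\geq 1$ such that, for $x\ge C$,
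$$S(x-M)\le x^{-1}e^{-L((1+\eta)x)}\le x^{-1-n}(1+\eta)^{-n}\mu_n,$$
where the second inequality is Lemma \ref{lem:mu}(ii). Hence $l_n=\int_0^\infty nx^{n-1}S(x-M)\dd x\le C^n+n(1+\eta)^{-n}\mu_n$. This contradicts the lower bound.
\end{proof}

\subsection{Intermediate estimates}\label{sec:inter}

For large $x$ we write $W=W_\s$ and
$$
z:=\psi v,\qquad \omega:=p|W|,\qquad \Xi:=(\omega+\varepsilon z)(1+z+\omega)^9e^{-z/4+4\omega}.
$$
The variable $\Xi$ will dominate most error terms.

\begin{lemma}\label{lem:Xi}
There is $v_0\in(0,1/3]$ such that, for large $x$,
$$
\int_{\{v\le v_0\}}\E[\Xi]\,\dd\nu\lesssim\varepsilon p,\qquad
\int_{\{v\le v_0\}}\E\big[\omega^{N+1}e^{-z/4+4\omega}\big]\dd\nu\lesssim\frac\varepsilon x .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:W} and Lemma \ref{lem:phi}(iv), $\|\omega\|_n\lesssim pv^b\lesssim\varepsilon z^b$ for each fixed $n$. Lemma \ref{lem:mom} gives $\E[|A|^n]\le C^n\mu_n$ for all $n\ge1$. With Lemmas \ref{lem:mu}(i) and \ref{lem:phi}(i), we get for $v\le1$
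$$
\frac{\E[(8\omega)^n]}{n!}\le\Big(Cv^b\,\frac{\phi(\psi)}{\phi(n)}\Big)^n\le\Big(C'v^{b-\kappa}\max(1,z/n)\Big)^n .
$$
Choose $v_0$ with $C'v_0^{b-\kappa}\le1/8$. Summing over $n$ gives $\E[e^{8\omega}]\le3e^{z/8}$ for $v\le v_0$. By the Cauchy--Schwarz inequality, the two expectations in the statement are $O(\varepsilon z^be^{-z/8})$ and $O(\varepsilon^{N+1}z^be^{-z/8})$. We conclude with Lemma \ref{lem:phi}(ii) and (iv), since $\phi(\psi)=p=\psi/x$.
\end{proof}

This $v_0$ is now fixed. For $v\le v_0$ put
$$
\Delta:=(x-W)e^v-x,\qquad \tau:=\frac{G(x+\Delta)}{G(x)} ,
$$
so that $\Pb(A_\s>x)=\E[S(x+\Delta)]$. Dividing \eqref{eq:k} by $G(x)$ gives
\begin{equation}\label{eq:R}
R'(x)=\mathcal E(x)R(x)+B(x)+\int_{\{v\le v_0\}}\E\big[\tau\,\big(R(x+\Delta)-R(x)\big)\big]\dd\nu ,
\end{equation}
where
$$
\mathcal E(x):=q(x)-\nu(v>v_0)-\int_{\{v\le v_0\}}\E[1-\tau]\,\dd\nu,\qquad
B(x):=\frac1{G(x)}\int_{\{v>v_0\}}\Pb(A_\s>x)\,\dd\nu .
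$$
The first part of the next lemma says that $G$ is an approximate solution. The second provides the contraction.

\begin{lemma}\label{lem:main}
\begin{enumerate}
\item[\emph{(i)}] $\mathcal E(x)=O(x^{-1-\delta_0})$ as $x\to\infty$.
\item[\emph{(ii)}] For $\delta\in(0,1/4]$,
$$\limsup_{x\to\infty}\int_{\{v\le v_0\}}\E\big[|\Delta|\max(\tau^{1-\delta},\tau^{1+\delta})\big]\dd\nu\le\frac\kappa{1-2\delta}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
All bounds below are uniform in $v\le v_0$ and $W\in\mathbb R$. We use repeatedly that $1/\psi\lesssim\varepsilon$.

\emph{A global bound.} We have $q(y)\ge p(x)/2$ for $y\ge x$, and $q(y)\le2p(x)$ for $y\le x$. So $\ln\tau\le\max(-p\Delta/2,-2p\Delta)$. Since $p\Delta\ge z-\frac32\omega$,
\begin{equation}\label{eq:glob}
\tau\le e^{-z/2+3\omega}.
\end{equation}
Also $\Delta=xv-W+xv^2/2+O(xv^3+|W|v)$, whence
\begin{equation}\label{eq:Delta}
|p\Delta-z|\lesssim\omega+z^2/\psi,\qquad p|\Delta|\lesssim z+\omega .
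\end{equation}
Let $\Omega=\{z+\omega\le\psi^{1/4}\}$. Then
\begin{equation}\label{eq:off}
\mathbf 1_{\Omega^c}\le\psi^{-2}(z+\omega)^8\lesssim\psi^{-1}(\omega+\varepsilon z)(z+\omega)^7 .
\end{equation}

\emph{An expansion on $\Omega$.} On $\Omega$ we have $|\Delta|\le x/2$ for large $x$. By \eqref{eq:q} and $p''=O(p/x^2)$,
$$
-\ln\tau=\int_x^{x+\Delta}q(y)\,\dd y=q\Delta+\frac{p'\Delta^2}2+O\Big(\frac{(z+\omega)^2}\psi\Big(\varepsilon+\frac{z+\omega}\psi\Big)\Big).
$$
Write $P=\Psi/x$, so that $q=P+h$. Using $h=O(1/x)$, $p'=O(p/x)$ and \eqref{eq:Delta}, we get
\begin{align*}
q\Delta&=\Psi v-PW+hxv+\frac{\psi v^2}2+O\Big(\frac{\omega(1+z)+\varepsilon z^2}\psi+\frac{z^3}{\psi^2}\Big),\\
p'\Delta^2&=p'x^2v^2+O\Big(\frac{(\omega+z^2/\psi)(z+\omega)}\psi\Big).
\end{align*}
Note that $\psi+x^2p'=x\psi'$. With $T:=hxv+\frac12x\psi'v^2=O(z(1+z)/\psi)$, we have shown that on $\Omega$
\begin{equation}\label{eq:lntau}
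\ln\tau=-\Psi v+PW-T+O\big(\psi^{-1}(\omega+\varepsilon z)(1+z+\omega)^2\big).
\end{equation}
Both $T$ and the error term are $O(\psi^{-1/4})$ on $\Omega$.

\emph{Proof of (i).} Let
$$
\tau_0:=e^{-\Psi v}\Big(\sum_{j=0}^N\frac{(PW)^j}{j!}-T\Big).
$$
We claim that
\begin{equation}\label{eq:tau0}
|\tau-\tau_0|\lesssim\psi^{-1}\Xi+\omega^{N+1}e^{-z/4+4\omega}.
\end{equation}
On $\Omega$, exponentiate \eqref{eq:lntau}. Then use $\Psi v\ge z/2$, $|PW|\le2\omega$, Taylor's formula for $e^{PW}$, and the bounds
$$T^2\lesssim\psi^{-1}\varepsilon z(1+z)^3,\qquad |T(e^{PW}-1)|\lesssim\psi^{-1}\omega(1+z)^2e^{2\omega}.$$
On $\Omega^c$, use \eqref{eq:off} and $\tau+|\tau_0|\lesssim(1+z)^2e^{-z/2+3\omega}$. This proves \eqref{eq:tau0}.

By Lemma \ref{lem:Xi}, $\int_{\{v\le v_0\}}\E[|\tau-\tau_0|]\dd\nu=O(\varepsilon/x)$. Moreover $\int_{\{v>v_0\}}\E[|\tau_0|]\dd\nu$ is exponentially small in $\psi$. Hence $\mathcal E=q-\int(1-\E[\tau_0])\dd\nu+O(\varepsilon/x)$. Now
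\begin{align*}
\int(1-\E[\tau_0])\,\dd\nu&=\phi(\Psi)-\sum_{j=1}^N\frac{P^j\phi_j(\Psi)}{j!}+hx\phi'(\Psi)-\frac12x\psi'\phi''(\Psi)\\
&=P+hx\phi'(\psi)-\frac12x\psi'\phi''(\psi)+O(\varepsilon/x),
\end{align*}
by \eqref{def:Psi}, Lemma \ref{lem:Psi} and Lemma \ref{lem:phi}(i). By \eqref{eq:h}, this is $P+h+O(\varepsilon/x)=q+O(\varepsilon/x)$, which proves (i).

\emph{Proof of (ii).} Put $\tau^*=\max(\tau^{1-\delta},\tau^{1+\delta})$. By \eqref{eq:glob}, $\tau^*\le e^{-z/4+4\omega}$ everywhere. On $\Omega$, \eqref{eq:lntau} gives $\tau^*\le(1+o(1))e^{-(1-2\delta)z+3\omega}$. Combining these bounds with \eqref{eq:Delta}, \eqref{eq:off} and $e^{3\omega}\le1+3\omega e^{3\omega}$, we obtain
$$
p|\Delta|\tau^*\le(1+o(1))\,ze^{-(1-2\delta)z}+C\,\Xi .
$$
By Lemma \ref{lem:Xi}, the integral in (ii) is at most $(1+o(1))\,x\phi'((1-2\delta)\psi)+O(\varepsilon)$. Finally, \eqref{H} gives for large $x$
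$$
x\phi'\big((1-2\delta)\psi\big)\le\frac{\kappa\,x\,\phi(\psi)}{(1-2\delta)\psi}=\frac\kappa{1-2\delta}.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:end}

By Lemma \ref{lem:dens}, $R$ is $C^1$, with $R'=(qS-k)/G$. At $-\infty$, $G$ grows exponentially and $k$ at most polynomially. So $R'$ is bounded on every half-line $(-\infty,x]$.

Take $\delta_1$ from Lemma \ref{lem:log}(ii). Fix $\delta\in(0,\min(\delta_1,1/4)]$ and $\kappa'$ such that $\kappa/(1-2\delta)<\kappa'<1$. Call a locally Lipschitz function $w:\mathbb R\to(0,\infty)$ a \emph{weight} if $|w'|\le\delta qw$ a.e. Positive linear combinations of weights are weights. The functions $G^\delta$ and $G^{-\delta}$ are weights. So is $w_0(x):=\max(x,x_2)^{-1-\delta_0}$ for $x_2$ large, because $q$ is bounded below.

If $w$ is a weight and $y$ lies between $x$ and $x+\Delta$, then $w(y)\le w(x)\max(\tau^\delta,\tau^{-\delta})$. Write $D_w=\sup_{\mathbb R}|R'|/w$. Equation \eqref{eq:R} and Lemmas \ref{lem:main} and \ref{lem:log}(ii) give constants $C$ and $x_3\geq x_2$, independent of $w$, such that
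\begin{equation}\label{eq:contr}
|R'(x)|\le\kappa'D_w\,w(x)+Cw_0(x)R(x)+CG(x)^\delta,\qquad x\ge x_3 .
\end{equation}

\emph{The bound on $R'$.} Take $w=w_0+\eta G^{-\delta}$ with $\eta>0$. Then $D_w<\infty$ by Lemma \ref{lem:log}(i). For $x\ge x_4\ge x_3$,
$$
R(x)\le R(x_4)+D_w\int_{x_4}^xw\le R(x_4)+D_w\big(\delta_0^{-1}x_4^{-\delta_0}+\eta xG(x)^{-\delta}\big).
$$
Hence $w_0(x)R(x)\le\big(R(x_4)+\delta_0^{-1}x_4^{-\delta_0}D_w\big)w(x)$. Also $G^\delta\lesssim w_0\le w$ on $[x_3,\infty)$. So \eqref{eq:contr} yields
$$
D_w\le\sup_{x\le x_4}\frac{|R'(x)|}{w_0(x)}+\big(\kappa'+Cx_4^{-\delta_0}\big)D_w+C\big(1+R(x_4)\big),
$$
with $C$ independent of $\eta$ and $x_4$. Fix $x_4$ with $\kappa'+Cx_4^{-\delta_0}<1$. Then $D_w$ is bounded uniformly in $\eta$, and letting $\eta\to0$ gives $|R'|\lesssim w_0$. In particular $R$ has a finite limit $\mathrm c_A\ge0$.

\emph{Positivity of the limit.} Suppose that $\mathrm c_A=0$, and take $w=G^\delta+\eta w_0$. Then $D_w<\infty$ by the previous step. For $x\ge x_3$ we have $R(x)\le D_w\int_x^\infty w\le CD_w\,x\,w(x)$, with $C$ independent of $\eta$. So \eqref{eq:contr} gives, for $x_4\ge x_3$,
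$$
D_w\le\sup_{x\le x_4}\frac{|R'(x)|}{G(x)^\delta}+\big(\kappa'+Cx_4^{-\delta_0}\big)D_w+C .
$$
As before, we conclude that $|R'|\lesssim G^\delta$. Integrating from $x$ to $\infty$ gives $R\lesssim G^\delta$, that is, $S=O(G^{1+\delta})$. This contradicts Lemma \ref{lem:log}(iii). \qed

\subsection{Proof of Corollary \ref{cor:crit}}

By Theorem \ref{thm:main} and \eqref{eq:Haas},
$$\frac{\Pb(A>t)}{\Pb(I>t)}\propto\exp\Big(\int_{x_0}^t\frac{\psi(r)-\Psi(r)}r\,\dd r\Big).$$
The ratio is at least $1$ because $A\ge I$. In the convergent regime all $\phi_j$ are non-negative, so \eqref{eq:J} gives $0\le\psi-\Psi\asymp\psi\,xJ(x,\Psi)$.

Put $\Sigma=\sum_{i\ge2}u_i\le v$. Then $\E[W_\s]=\E[A]\Sigma$ and $\E[W_\s^j]\lesssim\Sigma v^{j-1}$, so that $\phi_j(y)\lesssim y^{1-j}\phi_1(y/2)$. Since $\phi_1$ is non-increasing,
$$
\phi_1(2\psi)\le xJ(x,\Psi)\lesssim\phi_1(\psi/4).
$$
As $\psi/x\asymp\psi'$, the integral $\int^\infty(\psi-\Psi)r^{-1}\dd r$ is finite if and only if
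$$\int_1^\infty\phi_1(y)\,\dd y=\E[A]\int\Sigma\,v^{-1}e^{-v}\,\dd\nu$$
is finite. This is equivalent to the stated condition. \qed

\section{A common case: asymptotic power expansions}\label{sec:power}

In this section $\gamma\in(0,1)$ and $\alpha:=\beta-\gamma>0$. Suppose that there are $c_0>0$, real numbers $c_1,c_2,g_j$, and $\eta>0$ such that, with $y=\beta x\to\infty$,
\begin{align}
\phi(x)&=c_0y^\gamma\big(1+c_1y^{-\gamma}+c_2y^{-1}+O(y^{-1-\eta})\big),\label{eq:exp1}\\
\phi_j(x)&=j!\,(c_0y^\gamma)^{1-j}\big(g_jy^{-j\alpha}+O(y^{-1-\eta})\big),\qquad 1\le j\le N.\label{eq:exp2}
\end{align}
Then $x\phi'(x)/\phi(x)\to\gamma$ by the monotone density theorem, so \eqref{H} holds. Let $\Theta(w_1,w_2)$ be the analytic solution near the origin, with $\Theta(0,0)=1$, of
\begin{equation}\label{eq:Theta}
\Theta=1+c_1w_1\Theta^{-\frac\gamma{1-\gamma}}-\sum_{j=1}^Ng_jw_2^j\,\Theta^{\frac{j(1-\beta)}{1-\gamma}} ,
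\end{equation}
and write $\Theta^{1/(1-\gamma)}=\sum_{i,j\ge0}d_{ij}w_1^iw_2^j$. In particular $d_{00}=1$ and $d_{01}=-g_1/(1-\gamma)$.

\begin{lemma}\label{lem:power}
Under \eqref{eq:exp1} and \eqref{eq:exp2},
$$
\Pb(A>t)\propto t^\varrho\exp\bigg(-\frac{1-\gamma}\beta\sum_{i\gamma+j\alpha<1}\frac{d_{ij}}{1-i\gamma-j\alpha}\,(c_0\beta t)^{\frac{1-i\gamma-j\alpha}{1-\gamma}}\bigg),
$$
where
$$
\varrho=-\frac\gamma{2(1-\gamma)}-\frac1\beta\Big(\frac{c_2}{1-\gamma}+\sum_{i\gamma+j\alpha=1}d_{ij}\Big).
$$
\end{lemma}

\begin{proof}
Let $y_0=(c_0\beta t)^{1/(1-\gamma)}$. We have $\beta\Psi(t)\sim\beta\psi(t)\sim y_0$, so $\beta\Psi(t)=y_0\theta^{1/(1-\gamma)}$ with $\theta\to1$. Divide \eqref{def:Psi} by $c_0(\beta\Psi(t))^\gamma$. We find that $\theta$ solves \eqref{eq:Theta} with $w_1=y_0^{-\gamma}$ and $w_2=y_0^{-\alpha}$, up to an additional term $c_2y_0^{-1}\theta^{-1/(1-\gamma)}+O(y_0^{-1-\eta})$ on the right. By the implicit function theorem, $\theta=\Theta(y_0^{-\gamma},y_0^{-\alpha})+c_2/y_0+O(y_0^{-1-\eta'})$ for some $\eta'>0$. Decreasing $\eta'$ if necessary,
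$$
\beta\Psi(t)=\sum_{i\gamma+j\alpha\le1}d_{ij}\,y_0^{1-i\gamma-j\alpha}+\frac{c_2}{1-\gamma}+O(y_0^{-\eta'}).
$$
Insert this into Theorem \ref{thm:main}. Since $t\psi'(t)/\psi(t)\to1/(1-\gamma)$, the prefactor there is $\propto t^{-\gamma/(2(1-\gamma))}$.
\end{proof}

\noindent\textbf{Binary measures.} Suppose that $s_1+s_2=1$ and $\nu(s_2\in\dd u)=u^{-1-\gamma}f(u)\dd u$ on $(0,1/2)$, where $f\in C^2([0,1/2])$ and $f(0)>0$. Let $\beta>\max(\gamma,1/2)$, $\beta\ne1$. Then $W_\s=s_2^\beta A_2$. Expanding $f$ at $0$ and using Beta integrals gives \eqref{eq:exp1}, together with
$$\phi_j(x)=f(0)\,\Gamma(j\beta-\gamma)\,\E[A^j]\,y^{\gamma-j\beta}\,(1+O(1/y)).$$
So Lemma \ref{lem:power} applies, with
\begin{equation}\label{eq:binary}
c_0=\frac{f(0)\Gamma(1-\gamma)}\gamma,\qquad g_j=\frac{f(0)\,c_0^{j-1}\,\Gamma(j\beta-\gamma)\,\E[A^j]}{j!} .
\end{equation}

\section{Application to the Brownian and stable trees}\label{sec:trees}

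We use twice the fact that $\phi(x)=\Phi(y)+O(2^{-y})$ for $y=\beta x$, which holds because $s_i\le1/2$ for $i\ge2$.

\begin{proof}[Proof of Corollary \ref{cor:Brown}]
For the measure \eqref{eq:nuB},
$$
\Phi(y)=2\sqrt2\,\frac{\Gamma(y-\frac12)}{\Gamma(y-1)}=2\sqrt{2y}\,\Big(1-\frac5{8y}+O(y^{-2})\Big).
$$
So $\gamma=1/2$, $c_0=2\sqrt2$, $c_1=0$ and $c_2=-5/8$. By \eqref{eq:gm}, the numbers $g_j$ of \eqref{eq:binary} are those of \eqref{eq:g}. Hence $d_{0j}=d_j$ for $j\le N$, and $d_{ij}=0$ for $i\ge1$. Since $N>1/\alpha$, Lemma \ref{lem:power} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ISE}]
The sum $\sum_iF_i(r)^2$ is the measure of the set of pairs of times between which $\mathbf e$ stays above $r$. So $V=2A^{(2)}$, and Corollary \ref{cor:Brown} gives $\Pb(V>t)\sim\mathrm c\,e^{-5t^2/2}$ for some $\mathrm c>0$. It follows that
$$\E[V^n]\sim\mathrm c\,\sqrt{\pi n}\,\Big(\frac n{5e}\Big)^{n/2}.$$
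On the other hand, put $a_n=8^ng_n/2$. Then \eqref{eq:g} and \eqref{eq:gm} become the formulas of \cite{CJ}:
$$
\E[V^n]=\frac{4\sqrt\pi\,n!\,a_n}{2^{7n/2}\,\Gamma(\frac{5n-1}2)},\qquad
a_1=1,\quad a_n=2(5n-4)(5n-6)a_{n-1}+\sum_{j=1}^{n-1}a_ja_{n-j}.
$$
The recursion says that $z^{1/2}\big(1-2\sum_{n\ge1}96^{-n}a_nz^{-5n/2}\big)$ is a formal solution of the Painlev\'e~I equation $u^2-u''/6=z$. The growth of its coefficients is known from the Stokes constant of that equation \cite{Kap}. In our normalization the result is
$$a_n\sim\frac{\sqrt{15}}{20\pi^2}\,50^n\,\big((n-1)!\big)^2.$$
Stirling's formula now gives $\mathrm c=\sqrt{15}/\pi$.

Finally, $\Pb(Z>t)=(2\pi)^{-1/2}\int_0^\infty\Pb(V>t^2/z^2)\,e^{-z^2/2}\dd z$, and $\Pb(V>u)e^{5u^2/2}$ is bounded and tends to $\mathrm c$. The function $\frac52t^4z^{-4}+\frac12z^2$ is minimal at $z=(10t^4)^{1/6}$. There its value is $\frac3410^{1/3}t^{4/3}$ and its second derivative is $6$. Laplace's method gives the equivalent of $\Pb(Z>t)$, with constant $\mathrm c/\sqrt6=\sqrt{10}/(2\pi)$.
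\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $\sigma$ be a subordinator with Laplace exponent $\lambda^{1/a}$, and let $(\Delta_i)$ be its ranked jumps on $[0,1]$. Miermont \cite{Mie} proved that
$$
\nu(\dd\s)=\frac{a(a-1)\Gamma(\gamma)}{\Gamma(2-a)}\,\E\big[\sigma_1;\ (\Delta_i/\sigma_1)_i\in\dd\s\big],\qquad
\Phi(y)=a\,\frac{\Gamma(y-1/a)}{\Gamma(y-1)} .
$$
Thus \eqref{eq:exp1} holds with $c_0=a$, $c_1=0$ and $c_2=-\gamma(3-\gamma)/2$. Writing $\sigma_1^{1-y-\beta}$ as a Gamma integral and using the Mecke formula, we get
$$
\int\sum_{i\ne j}s_i^ys_j^\beta\,\dd\nu=\frac{a-1}{\Gamma(\gamma)}\,\frac{\Gamma(y-1/a)\,\Gamma(\beta-1/a)}{\Gamma(y+\beta-1)} .
$$
The terms with $i\ge2$ contribute $O(2^{-y})$. Multiplying by $\E[A]=1/\Phi(\beta)$ gives
$$\phi_1(x)=g_1y^{-\alpha}(1+O(1/y)),\qquad g_1=\frac{\gamma\,\Gamma(\beta-1)}{\Gamma(\gamma)}.$$
For $j\ge2$ we have $\E[W_\s^j]\lesssim(1-s_1)^{j\beta}$, so $\phi_j(x)=O(y^{\gamma-j\beta})$ by Lemma \ref{lem:phi}(ii). Since $2\alpha>1$, \eqref{eq:exp2} holds with $g_j=0$ for $j\ge2$. Lemma \ref{lem:power}, with $d_{01}=-ag_1$, gives the three cases.
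\end{proof}

\end{document}
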